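\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\Sym{\mathrm{Sym}}
\def\supp{\mathrm{supp}}
\def\sgn{\mathrm{sgn}}
\def\C{{\mathbb C}}
\def\PP{{\mathcal P}}
\def\eps{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{On the rich subgroups of a symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A proper subgroup of a finite group is rich if it fixes a nonzero vector in
every irreducible complex representation. We study this property for arbitrary
subgroups of large symmetric groups. First we show that a subgroup of $A_N$ is
rich in $S_N$ and in $A_N$ whenever it moves at most $(1-\eps)N/2$ points and
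contains no natural alternating group of degree larger than $(1-\eps)\sqrt N$.
Both constants are best possible. Next we determine asymptotically the least
degree of a rich embedding for every permutation group without large
alternating sections, in particular for every solvable one. It is governed by
the exterior powers of the natural module. Finally we prove that the least
index of a rich subgroup of $S_n$ is the total degree of $S_n$ times a factor
which grows exponentially in $n$.
\end{abstract}

\section{Introduction}

Let $H$ be a proper subgroup of a finite group $G$, and let $\tau_G$ be the
total character of $G$, that is, the sum of its irreducible complex characters.
Following \cite{BHHK}, we call $H$ rich in $G$ if $(1_H)^G$ contains $\tau_G$.
This forces $[G:H] \geq T(G) := \tau_G(1)$. The notion arose in the study of
Frobenius graphs of diameter $3$.

A rich subgroup of a symmetric group consists of even permutations, and it
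stays rich when fixed points are added. For $H \leq A_n$ we may therefore ask
for the least $N \geq n$ such that $H$ is rich in $S_N$. We denote this number
by $R(H)$. Breuer, H\'ethelyi, K\"ulshammer and Sz\H{o}ke
\cite[Section~3]{BHKS} proved that
\begin{equation}\label{eq:Am}
  R(A_m) = (m-1)^2+1 \qquad (m \geq 3),
\end{equation}
and they determined the rich cyclic subgroups and the rich Young subgroups of
alternating groups. Sylow subgroups for odd primes were treated by Giannelli
and Law \cite{GL}, and centralizers of elements by Sundaram \cite{Sundaram}.
Law and Okitani \cite{LO} showed that a Sylow $2$-subgroup has fixed vectors
in almost all irreducible representations. Each of these results concerns one
explicit family. For a general $H \leq A_n$, the bound supplied by \cite{BHKS}
is $R(H) \leq (n-1)^2+1$.

In this paper we treat all subgroups. Let $m(H)$ be the largest size of a set
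$B$ such that $H$ contains the alternating group $A(B)$, acting trivially
outside $B$. After preparations in Sections~\ref{sect:partitions}
and~\ref{sect:wreath}, we prove in Section~\ref{sect:support} that
\[
  \max\{n,\ (m(H)-1)^2+1\} \;\leq\; R(H) \;\leq\; (1+o(1))\max\{2n,\ m(H)^2\},
\]
uniformly for $H \leq A_n$ as $n \to \infty$ (Theorem~\ref{thm:support} and
Corollary~\ref{cor:R}). Both terms in the upper bound are asymptotically
attained. Thus the two thresholds that occur for Young subgroups in
\cite{BHKS} are sufficient for every permutation group.

In Section~\ref{sect:even} we remove the remaining factor $2$ for groups
without alternating sections of degree larger than a small multiple of
$\sqrt n$. Call a set of points even if its stabilizer in $H$ permutes it
evenly, and let $g(H)$ be the length of the longest gap in the sizes of the
even sets. Then
\[
  R(H) = n + g(H) + o(n)
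\]
for these groups (Theorem~\ref{thm:even}). This applies to all solvable
subgroups of $A_n$.

In Section~\ref{sect:index} we ask how closely a transitive permutation
character of $S_n$ containing $\tau_{S_n}$ can fit it. For large $n$, the least
index of a rich subgroup lies between $1.16^n\, T(S_n)$ and $2.72^n\, T(S_n)$
(Theorem~\ref{thm:index}). All three theorems use the classification of finite
simple groups, through \cite{Babai} and \cite{Maroti}.

We write $\chi^\lambda$ for the irreducible character labelled by a partition
$\lambda$, and $\lambda'$ for the conjugate partition. Partitions are
identified with their diagrams and are added part by part. If a permutation
group $H$ moves at most $|\lambda|$ points then we view it as a subgroup of
$S_{|\lambda|}$, and we say that $\lambda$ \emph{admits} $H$ if
$[(\chi^\lambda)_H,1_H]>0$. By the branching rule, $\lambda$ admits
$H \leq S_n$ if and only if it contains a partition of $n$ which does. If $H$
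consists of even permutations and $\lambda$ admits $H$ then so does $\lambda'$.
We use the rules of Young, Pieri and Littlewood--Richardson freely; see
\cite{JK}. The setwise stabilizer of $B$ in $H$ is $H_B$, and $H_B^B$ is the
group it induces on $B$. Wreath products act imprimitively unless stated
otherwise, and logarithms without a base are natural.


\section{Invariant partitions}\label{sect:partitions}

We say that a permutation group $H$ has \emph{width at most $M$} if the set of
points moved by $H$ has an $H$-invariant partition in which every cell $B$
satisfies one of the following conditions:
\begin{itemize}
\item $2 \leq |B| \leq M$;
\item $H_B^B$ is primitive and does not contain $A(B)$.
\end{itemize}
The cells need not be contained in orbits of $H$. We will bound the width with
the help of two known results.

\begin{itemize}
\item[(a)] For $d \geq 11$, a proper subgroup of $A_d$ of index less than
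$\binom d2$ is the stabilizer of a point \cite[Theorem~5.2A]{DM}.
\item[(b)] Let $L$ be a permutation group of degree at most $n$, and let
$\phi: L \to S_d$ be a homomorphism whose image contains $A_d$, where
$d > \max\{8, 2+\log_2 n\}$. Call a point $x$ \emph{affected} if $\phi(L_x)$
does not contain $A_d$. Then the pointwise stabilizer of all unaffected points
is mapped onto a group containing $A_d$. This is Babai's Unaffected Stabilizer
Theorem \cite{Babai}.
\end{itemize}

\begin{prop}\label{prop:width}
Suppose that $H$ moves at most $n$ points, and let
$M \geq \max\{m(H),\sqrt{2n}+1,10\}$. Then $H$ has width at most $M$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of moved points. On each orbit in $\Omega$ we choose a
system of minimal blocks of size at least $2$; a primitive orbit is a single
block. For each chosen block $B$ the group $H_B^B$ is primitive. We call $B$
\emph{large} if $|B|>M$ and $H_B^B \geq A(B)$.

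Let $B$ be large, and let $\Omega_B$ be the set of points affected by the map
$H_B \to H_B^B$. Since $\binom{|B|}2 > n$, it follows from (a) that, for
$x \in \Omega_B$, the stabilizer of $x$ in $H_B$ fixes a unique point
$\pi_B(x) \in B$. The map $\pi_B: \Omega_B \to B$ is $H_B$-equivariant, and it
is the identity on $B$. Hence its fibres have a common size
$t \leq n/|B| < M$. If $t = 1$ then $\Omega_B = B$, and (b) gives
$A(B) \leq H$, contrary to $|B| > m(H)$. Thus $2 \leq t \leq M$.

Now let $B$ and $B'$ be large blocks, and suppose that
$x \in \Omega_B \cap \Omega_{B'}$. We claim that $\Omega_B = \Omega_{B'}$, and
that $\pi_B$ and $\pi_{B'}$ have the same fibres. Put $L := H_B \cap H_{B'}$.
The block $B'$ has at most $n/|B'| < |B|/2$ images under $H$, so that
$[H_B:L] < |B|$. Hence $L$ induces at least $A(B)$ on $B$, and likewise at
least $A(B')$ on $B'$.

The $L$-orbit $\mathcal O \subseteq B \times B'$ of $(\pi_B(x),\pi_{B'}(x))$
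has length at most $n$. For $y \in B$, the set
$\{y' : (y,y') \in \mathcal O\}$ therefore has size $d \leq n/|B| < |B'|/2$.
This set has $\binom{|B'|}{d}$ images under $L$, and it has at most
$|B| \leq n$ of them. Thus $d=1$. By symmetry, $\mathcal O$ is the graph of an
$L$-equivariant bijection $f: B \to B'$. There is only one such bijection, so
$f$ does not depend on $x$.

Let $z \in \Omega_B$. Then $L_z$ fixes $f(\pi_B(z))$, and its index in
$(H_{B'})_z$ is at most $n/|B| < |B'|$. Hence $(H_{B'})_z$ is intransitive on
$B'$, and $z \in \Omega_{B'}$. The preceding paragraph, applied to $z$, shows
that $\pi_{B'}(z) = f(\pi_B(z))$. The claim follows by symmetry.

Consequently the fibres of the maps $\pi_B$ form an $H$-invariant partition of
the union of the sets $\Omega_B$. This union contains all large blocks. On the
orbits outside it we take the chosen blocks as cells.
\end{proof}


\section{Fixed vectors of wreath products}\label{sect:wreath}

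Let $V$ be a complex vector space of sufficiently large dimension, and let
$V_\lambda$ be the irreducible $\mathrm{GL}(V)$-module of highest weight
$\lambda$. By Schur--Weyl duality, $V_\lambda$ occurs in $(V^{\otimes b})^K$
with multiplicity $[(\chi^\lambda)_K,1_K]$, for $K \leq S_b$ and
$|\lambda| = b$. Moreover,
\begin{equation}\label{eq:wreath}
  (V^{\otimes br})^{K \wr S_r} = \Sym^r\big((V^{\otimes b})^K\big).
\end{equation}
We denote by $\PP(r,b)$ the set of partitions of $rb$ which admit
$S_b \wr S_r$. The following facts are known.

\begin{lem}\label{lem:known}
\begin{itemize}
\item[(i)] $\PP(r,b) + \PP(r',b) \subseteq \PP(r+r',b)$.
\item[(ii)] $\PP(r,b) + \PP(r,b') \subseteq \PP(r,b+b')$.
\item[(iii)] If $b$ is even then $\PP(r,b)$ contains every partition of $rb$
into at most $r$ even parts.
\end{itemize}
\end{lem}

\begin{proof}
For (i), multiply highest weight vectors in the symmetric algebra of
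$\Sym^b V$. For (ii), view $\Sym^r(\Sym^b V)$ as the space of symmetric
polynomials in $r$ vector variables which have degree $b$ in each of them, and
multiply again; cf.~\cite{Brion}. Part (iii) is Weintraub's conjecture, proved
by B\"urgisser, Christandl and Ikenmeyer \cite{BCI}.
\end{proof}

We need a substitute for (iii) when $b$ is odd, and we begin with $b=3$. The
idea of assembling a partition from rectangles is used in \cite{BIP}. The
rectangles below are the simplest case of the constituents attached to set
families in \cite{PW}.

\begin{lem}\label{lem:cubic}
For $0<\eta<1$ there is a constant $C_0$ such that every partition $\nu$ with
at most $\ell$ parts and $|\nu| \geq 3(1+\eta)r + C_0\ell^{3/2}$ admits
$S_3 \wr S_r$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:known}~(i), the union $\mathcal M$ of the sets $\PP(j,3)$,
$j \geq 0$, is closed under addition. It contains a rectangle with exactly $h$
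rows for every $h \geq 1$, coming from the discriminant of cubic forms in $h$
variables.

For $w \geq 3$, put $j := \binom w3$ and $h := \binom{w-1}2$. Then
$\bigwedge^j(\bigwedge^3 \C^w) = \det^h$. Since $3$ is odd, this means that the
restriction of $\chi^{(h^w)}$ to $S_3 \wr S_j$ contains the restriction of the
sign character of $S_{3j}$. Hence $\mathcal M$ contains the rectangle $(w^h)$,
which has $h$ rows and $O(\sqrt h)$ columns.

The ratios of consecutive numbers $\binom{w-1}{2}$ tend to $1$. We can
therefore choose integers $1 = h_1 < h_2 < \cdots$ with
$h_{i+1}-1 \leq (1+\eta)h_i$ for all $i$, such that, for all large $i$, the
number $h_i$ is of this form and $h_{i+1} \geq (1+\eta/2)h_i$. Then there are
rectangles $(w_i^{h_i}) \in \mathcal M$ with $w_i \leq C_1\sqrt{h_i}$, where
$C_1$ depends only on $\eta$.

Shorten each column of $\nu$ to the largest $h_i$ not exceeding its length. At
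least $|\nu|/(1+\eta)$ boxes remain. Then delete fewer than $w_i$ columns of
length $h_i$, so that their number becomes a multiple of $w_i$. This costs at
most $C_1\sum_{h_i \leq \ell} h_i^{3/2} \leq C_2\ell^{3/2}$ boxes, with $C_2$
depending only on $\eta$. The resulting partition lies in $\mathcal M$ and is
contained in $\nu$. If $C_0 = 2C_2$ then it has at least $3r$ boxes, so it
admits $S_3 \wr S_r$.
\end{proof}

\begin{lem}\label{lem:wreath}
For $0<\eta<1$ there is a constant $C$ with the following property. Let
$b \geq 2$ and $1 \leq \ell \leq r$, and let $\nu$ have at most $\ell$ parts.
Then $\nu$ admits $S_b \wr S_r$ in each of the following cases:
\begin{itemize}
\item[(i)] $|\nu| \geq (1+\eta)rb + C\ell^{3/2}$;
\item[(ii)] $|\nu| \geq (1+\eta)rb$ and $b \geq C\ell^{1/3}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $C := (6+3C_0)/\eta$. Suppose first that $b$ is even. In both cases we have
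$|\nu| \geq rb+\ell$, and this inequality suffices: remove a box from each row
of odd length, then remove pairs of boxes until $rb$ boxes are left, and apply
Lemma~\ref{lem:known}~(iii).

Now let $b$ be odd. Put $L := 3(1+\eta)r + C_0\ell^{3/2}$ in case (i), and
$L := \eta rb$ in case (ii). Write $\nu = \nu^* + \nu^{**}$, where $\nu^*$
consists of as few initial columns of $\nu$ as possible subject to
$|\nu^*| \geq L$. Then $|\nu^*| < L+\ell$, and in both cases we obtain
$|\nu^{**}| \geq r(b-3)+\ell$. By the even case, $\nu^{**}$ contains a member
of $\PP(r,b-3)$. (For $b=3$ take the empty partition.) By
Lemma~\ref{lem:known}~(ii), it remains to show that $\nu^*$ admits
$S_3 \wr S_r$.

In case (i) this is Lemma~\ref{lem:cubic}. In case (ii), let
$\ell_0 := \lceil \ell^{2/3} \rceil$, so that $\ell_0 \leq \ell$ and
$\ell_0^{3/2} \leq 3r$. The first $\ell_0$ rows of $\nu^*$ contain at least
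\[
  \ell_0 L/\ell \geq \eta rb\,\ell^{-1/3} \geq (6+3C_0)r
  \geq 3(1+\eta)r + C_0\ell_0^{3/2}
\]
boxes. Thus Lemma~\ref{lem:cubic} applies to these rows.
\end{proof}

Next we turn to primitive groups. Let $\supp(\sigma)$ be the number of points
moved by a permutation $\sigma$. A theorem of Roichman \cite{Roichman} implies
that for each $\eta>0$ there is $\theta<1$ such that
\begin{equation}\label{eq:roichman}
  |\chi^\mu(\sigma)| \leq \theta^{\supp(\sigma)}\chi^\mu(1)
  \qquad (\sigma \in S_b),
\end{equation}
whenever $|\mu| = b \geq 5$ and $\mu_1,\mu_1' \leq (1-\eta)b$. Character bounds
are combined with minimal degrees in a similar way in \cite{KPS}.

\begin{lem}\label{lem:primitive}
Let $\eta>0$, and let $K$ be a primitive group of degree $b$ which does not
contain $A_b$. Then $|K| = e^{o(b)}$. If $b$ is large in terms of $\eta$ then
$[(\chi^\mu)_K,1_K] \geq b^2$ for every partition $\mu$ of $b$ with
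$\mu_1,\mu_1' \leq (1-\eta)b$.
\end{lem}

\begin{proof}
We first show that $\Sigma := \sum_{1 \neq \sigma \in K}\theta^{\supp(\sigma)}$
tends to $0$ as $b \to \infty$. By Mar\'oti \cite{Maroti}, for large $b$ either
$|K| < b^{1+\log_2 b}$, or $K \leq S_a \wr S_d$ in the product action on
$d$-tuples of $j$-subsets, where $b = \binom aj^d$ and $j \leq a/2$. In the
second case $jd \geq 2$, and if $jd \geq 3$ then $a = O(b^{1/3})$. Thus, unless
$jd=2$, we have $\log|K| = O(b^{1/3}\log^2 b)$. Every nonidentity element of
$K$ moves at least $\sqrt b/2$ points \cite[Theorems~5.3A, 5.4A]{DM}, and so
$\Sigma \to 0$.

If $jd=2$ then $K$ acts on the edges of the complete graph on $a$ vertices or
of the complete bipartite graph on $a+a$ vertices. In particular
$|K| \leq (2a)! = e^{o(b)}$. A moved vertex lies on at most one fixed edge.
Hence an element moving $t$ vertices moves at least $t(a-2)/2$ edges. There are
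at most $(2a)^{2t}$ such elements, and again $\Sigma \to 0$.

Now restrict $\chi^\mu$ to a group generated by $k := \lfloor b/2 \rfloor$
disjoint transpositions. By \eqref{eq:roichman}, every linear character occurs
with multiplicity at most $\chi^\mu(1)\big((1+\theta^2)/2\big)^k$. Therefore
$\chi^\mu(1) \geq \big(2/(1+\theta^2)\big)^k$. The result follows from
$[(\chi^\mu)_K,1_K] \geq (1-\Sigma)\chi^\mu(1)/|K|$.
\end{proof}

\begin{lem}\label{lem:primwreath}
Let $0<\eta \leq 1/10$, and let $K$ be as in Lemma~\ref{lem:primitive}, with
$b$ large in terms of $\eta$. Let $r \leq b^2$ and
$q := \lceil (1+3\eta)b/3 \rceil$. Then every partition $\nu$ of $3qr$ which
admits the Young subgroup $(S_3)^{qr}$ also admits $K \wr S_r$.
\end{lem}

\begin{proof}
The restriction of $\chi^\nu$ to $(S_{3q})^r$ has a constituent
$\chi^{\nu_1} \times \cdots \times \chi^{\nu_r}$ in which each $\nu_i$ admits
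$(S_3)^q$. Hence each $\nu_i$ has at most $q \leq b/2$ parts. Put
$c := \lceil (1+\eta)b \rceil$, let $I$ be the set of those $i$ for which the
first row of $\nu_i$ has length at least $c$, and put $k := |I|$.

For $i \notin I$, at least $2\eta b$ boxes of $\nu_i$ lie below its first row.
Thus $\nu_i$ contains a partition $\mu_i$ of $b$ with at least $\eta b$ boxes
below its first row. Lemma~\ref{lem:primitive} applies to $\mu_i$. As
$r \leq b^2$, the module $U := (V^{\otimes b})^K$ has a submodule isomorphic to
$\Sym^b V \oplus \bigoplus_{i \notin I} V_{\mu_i}$. Consequently
\begin{equation}\label{eq:contain}
  \Sym^r U \supseteq \Sym^k(\Sym^b V) \otimes \bigotimes_{i \notin I} V_{\mu_i}.
\end{equation}

The restriction of $\chi^\nu$ to $(S_c)^k \times (S_b)^{r-k}$ contains
$1 \times \prod_{i \notin I}\chi^{\mu_i}$. Hence its restriction to
$S_{ck} \times (S_b)^{r-k}$ contains
$\chi^\kappa \times \prod_{i \notin I}\chi^{\mu_i}$ for some $\kappa$ with at
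most $k$ parts. Since $k^{1/3} \leq b^{2/3}$, Lemma~\ref{lem:wreath}~(ii) shows
that $\kappa$ contains some $\mu_0 \in \PP(k,b)$. (If $k=0$ then $\mu_0$ is
empty.) It follows that $\nu$ contains a partition $\mu$ such that $V_\mu$
occurs in $V_{\mu_0} \otimes \bigotimes_{i \notin I}V_{\mu_i}$. By
\eqref{eq:wreath} and \eqref{eq:contain}, $\mu$ admits $K \wr S_r$.
\end{proof}

We can now treat partitions without very long columns.

\begin{prop}\label{prop:onesided}
Let $0<\eps<1$ and $L>0$, and let $N$ be large in terms of $\eps$ and $L$. Let
$\alpha$ be a partition of $N$ with at most $s$ parts, where
$s \leq L\sqrt N$. If $H$ moves at most $(1-\eps)N$ points and has width at
most $M := (1-\eps)N/s$, then $\alpha$ admits $H$.
\end{prop}

\begin{proof}
Collect all cells of the same size $b \leq M$, and collect the larger cells
according to their $H$-orbits. This embeds $H$ into a direct product, with
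disjoint supports, of the following groups $W$: one group $S_b \wr S_r$ for
each size $b \leq M$ that occurs, and groups $K \wr S_r$ where $K$ is primitive
of degree $b>M$ and does not contain $A_b$. The sum of the numbers $rb$ is at
most $(1-\eps)N$.

Put $\eta := \eps/10$. To each factor $W$ we attach an integer $u_W$ and a
Young subgroup $Y_W$ of $S_{u_W}$ with the following property:
\begin{itemize}
\item[($*$)] every partition of $u_W$ which has at most $s$ parts and admits
$Y_W$ also admits $W$.
\end{itemize}
There are three cases.
\begin{itemize}
\item
If $W = S_b \wr S_r$ and $b \leq N^{1/5}$, take
$u_W := \lceil (1+\eta)(r+s)b + Cs^{3/2} \rceil$ and $Y_W := 1$. Then ($*$)
follows from Lemma~\ref{lem:wreath}~(i), applied to $S_b \wr S_{r+s}$ with
$\ell = s$.
\item
If $W = S_b \wr S_r$ and $b > N^{1/5}$, take $u_W := rc$ and $Y_W := (S_c)^r$,
where $c := \lceil (1+\eta)b \rceil$. A partition of $rc$ admitting $Y_W$ has at
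most $r$ parts, and $b \geq Cs^{1/3}$. Thus ($*$) follows from
Lemma~\ref{lem:wreath}~(ii), with $\ell = \min\{r,s\}$.
\item
If $W = K \wr S_r$, take $u_W := 3qr$ and $Y_W := (S_3)^{qr}$ as in
Lemma~\ref{lem:primwreath}. That lemma applies because
$b > (1-\eps)\sqrt N/L$ and $r \leq N/b$.
\end{itemize}
There are at most $N^{1/5}$ factors of the first kind. Hence
\[
  \sum_W u_W \leq (1+4\eta)(1-\eps)N + O(N^{19/20}) \leq N.
\]
So we may place the groups $S_{u_W}$ on disjoint subsets of $N$ points, and
$Y := \prod_W Y_W$ becomes a Young subgroup of $S_N$. All its orbits have
length at most $N/s$. For $j \leq s$, the first $j$ rows of $\alpha$ contain at
least $jN/s$ boxes. Thus $\alpha$ dominates the type of $Y$, and it admits $Y$
by Young's rule.

The restriction of $\chi^\alpha$ to $\prod_W S_{u_W}$ therefore has a
constituent $\prod_W \chi^{\nu_W}$ in which each $\nu_W$ admits $Y_W$. Since
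$\nu_W \subseteq \alpha$, it follows from ($*$) that $\nu_W$ admits $W$. Hence
$\alpha$ admits $\prod_W W$, and so it admits $H$.
\end{proof}


\section{Rich subgroups of small support}\label{sect:support}

The next lemma is a weak form of the dominance lemma for Young subgroups in
\cite[Section~3]{BHKS}. We include a short proof.

\begin{lem}\label{lem:half}
Let $\lambda$ be a partition of $N$, and let $s := \lceil \sqrt N/2 \rceil$.
Then the first $s$ rows or the first $s$ columns of $\lambda$ contain at least
$N/2$ boxes.
\end{lem}

\begin{proof}
Let $x$ and $y$ be these two numbers of boxes, and assume that $x,y<N/2$. Since
$N/2 \leq 2s^2$, we have $\lambda_s,\lambda'_s < 2s$. Hence the number $z$ of
boxes outside the first $s$ rows and the first $s$ columns is less than $s^2$.
On the other hand $z>0$, so that $\lambda$ contains the square $(s^s)$. This
gives the contradiction $N = x+y-s^2+z < x+y$.
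\end{proof}

\begin{thm}\label{thm:support}
For $0<\eps<1$ there is an integer $N_0$ with the following property. Let
$N \geq N_0$, let $H \leq A_N$ move at most $(1-\eps)N/2$ points, and suppose
that $m(H) \leq (1-\eps)\sqrt N$. Then $H$ is rich in $S_N$ and in $A_N$.
\end{thm}

\begin{proof}
Let $\lambda$ be a partition of $N$, and let $s := \lceil \sqrt N/2 \rceil$.
Since $H \leq A_N$, we may replace $\lambda$ by $\lambda'$. By
Lemma~\ref{lem:half} we can therefore assume that the partition $\alpha$ formed
by the first $s$ rows of $\lambda$ satisfies $|\alpha| \geq N/2$. For large $N$
we have $s \leq \sqrt{|\alpha|}$ and
\[
  M := (1-\eps/4)|\alpha|/s \geq (1-\eps/3)\sqrt N
  \geq \max\{m(H),\ \sqrt{(1-\eps)N}+1,\ 10\}.
\]
By Proposition~\ref{prop:width}, $H$ has width at most $M$. Also, $H$ moves at
most $(1-\eps/4)|\alpha|$ points. Thus Proposition~\ref{prop:onesided} shows
that $\alpha$ admits $H$, and hence so does $\lambda$. This proves that $H$ is
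rich in $S_N$.

Since $H$ fixes two points, it is centralized by a transposition. If
$\chi^\lambda$ splits on $A_N$ then its two constituents therefore have the
same restriction to $H$. Hence $H$ is also rich in $A_N$.
\end{proof}

Together with \eqref{eq:Am} this yields the following consequence.

\begin{cor}\label{cor:R}
Uniformly for $H \leq A_n$, as $n \to \infty$, we have
\[
  \max\{n,\ (m(H)-1)^2+1\} \leq R(H) \leq (1+o(1))\max\{2n,\ m(H)^2\}.
\]
In particular, $R(H) = (1+o(1))\,m(H)^2$ whenever $m(H)^2 \geq 2n$.
\end{cor}

\begin{rem}
(i) The constant in the hypothesis on $m(H)$ is best possible by
\eqref{eq:Am}. Example~\ref{ex:sylow} below shows that the constant $1/2$ is
best possible even for groups without $3$-cycles.

(ii) Let $H \neq 1$ be as in Theorem~\ref{thm:support}, and let $G$ be $S_N$ or
$A_N$. Some conjugate of $H$ meets $H$ trivially. By Mackey's formula, any two
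irreducible characters of $H$ lie under a common irreducible character of $G$.
Since $H$ is rich, the Frobenius graph $\Gamma(G,H)$ of \cite{BHHK} has
diameter $3$.
\end{rem}


\section{Rich subgroups and even subsets}\label{sect:even}

Let $H \leq A_n$. We call $\Gamma \subseteq \{1,\ldots,n\}$ \emph{even} (for
$H$) if $H_\Gamma^\Gamma \leq A(\Gamma)$. The empty set is even, and so is the
complement of an even set. Let $g(H)$ be the largest number of consecutive
integers between $0$ and $n$ none of which is the size of an even set.

\begin{lem}\label{lem:gap}
For $H \leq A_n$ we have $R(H) \geq n+g(H)$.
\end{lem}

\begin{proof}
Suppose that $H$ is rich in $S_N$, where $N \geq n$. Then $H$ fixes a nonzero
vector in $\bigwedge^k\C^N$ for $0 \leq k \leq N$. This module is monomial, and
it has such a vector if and only if some $k$-subset of $\{1,\ldots,N\}$ is
even. The intersection of this subset with $\{1,\ldots,n\}$ is even, and its
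size lies between $k-(N-n)$ and $k$. Thus $g(H) \leq N-n$.
\end{proof}

\begin{example}\label{ex:sylow}
Let $n \geq 4$ be a power of $2$, let $P$ be a Sylow $2$-subgroup of $S_n$, and
put $H := P \cap A_n$. If $P_\Gamma$ permutes $\Gamma$ evenly then
$|\Gamma| \leq 1$. Indeed, write $P = P_0 \wr S_2$. By induction, $\Gamma$ meets
each of the two blocks in at most one point, and if it meets both then some
element of $P$ interchanges its two points.

If $\Gamma$ is even for $H$ then the character
$\sigma \mapsto \sgn(\sigma|_\Gamma)$ of $P_\Gamma$ is trivial or is the
restriction of the sign character. Hence $P_\Gamma$ permutes $\Gamma$ or its
complement evenly. We conclude that $g(H) = n-3$ and $R(H) \geq 2n-3$, although
$m(H) = 2$.
\end{example}

For groups without large alternating sections, Lemma~\ref{lem:gap} describes
the only obstruction up to an error $o(n)$.

\begin{thm}\label{thm:even}
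For $0<\eps<1$ there are $\delta>0$ and $n_0$ with the following property. Let
$n \geq n_0$, and suppose that $H \leq A_n$ has no section isomorphic to $A_d$
with $d > \delta\sqrt n$. Then
\[
  n+g(H) \leq R(H) \leq n+g(H)+\eps n.
\]
\end{thm}

\begin{proof}
Put $g := g(H)$ and $N := n+g+\lfloor \eps n \rfloor \leq 3n$, and let
$\lambda$ be a partition of $N$. We have to show that $\lambda$ admits $H$. Set
$J := \lceil 60/\eps \rceil$, $s := 2^J\lceil \sqrt n\, \rceil$ and
$\delta := \eps/2^{J+4}$.

\textbf{Step 1:} We cut $\lambda$ into a horizontal and a vertical part. For
$a = 2^j\lceil \sqrt n\, \rceil$, where $1 \leq j \leq J$, the rows with index
in $(a/2,a]$ contain at least $a\lambda_a/2$ boxes. These ranges are disjoint.
Hence one of these numbers $a$ satisfies $a\lambda_a \leq 6n/J \leq \eps n/10$.
Put $b := \lambda_{a+1}$, so that $ab \leq \eps n/10$ and $b \leq a \leq s$.
Define
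\[
  \alpha := (\lambda_1-b,\ldots,\lambda_a-b), \qquad
  \beta := (\lambda'_1-a,\ldots,\lambda'_b-a).
\]
Then $|\alpha|+|\beta| = N-ab$.

We claim that, for $\mu \subseteq \alpha$ and $\nu \subseteq \beta$, every
constituent $\chi^\kappa$ of the induced character
$(\chi^\mu \times \chi^{\nu'})^{S_{|\mu|+|\nu|}}$ satisfies
$\kappa \subseteq \lambda$. Since $\nu'$ has at most $b$ columns and $\mu$ has
at most $a$ rows, the Littlewood--Richardson rule gives
$\kappa_i \leq \mu_i+b$ and $\kappa'_j \leq \nu_j+a$ for all $i$ and $j$. Thus
$\kappa_i \leq \lambda_i$ for $i \leq a$, $\kappa_{a+1} \leq b$, and
$\kappa'_j \leq \lambda'_j$ for $j \leq b$. This proves the claim.

\textbf{Step 2:} We find an even set $\Gamma$, with complement $\Delta$, such
that
\[
  |\Delta| \leq \max\{0,\ |\alpha|-\eps n/4\}, \qquad
  |\Gamma| \leq \max\{0,\ |\beta|-\eps n/4\}.
\]
If $|\alpha|-\eps n/4 \geq n$, take $\Gamma = \emptyset$. If
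$|\beta|-\eps n/4 \geq n$, take $\Delta = \emptyset$. Otherwise the interval
$[\,n-|\alpha|+\eps n/4,\ |\beta|-\eps n/4\,]$ lies in $[0,n]$, and its length
is $N-ab-n-\eps n/2 \geq g+2$ for large $n$. It therefore contains the size of
an even set.

\textbf{Step 3:} Let $X$ and $Y$ be the groups induced by $H_\Gamma$ on
$\Delta$ and on $\Gamma$. They are sections of $H$. Taking minimal blocks on
their nontrivial orbits, we see that both have width at most $\delta\sqrt n$.

If $\Delta \neq \emptyset$ then $\eps n/4 \leq |\alpha| \leq 3n$. Hence
$s/\sqrt{|\alpha|}$ is bounded in terms of $\eps$, and
\[
  |\Delta| \leq (1-\eps/12)|\alpha|, \qquad
  \delta\sqrt n \leq (1-\eps/12)|\alpha|/s.
\]
By Proposition~\ref{prop:onesided}, $\alpha$ contains a partition $\mu$ of
$|\Delta|$ which admits $X$. This is also true, trivially, if
$\Delta = \emptyset$. In the same way $\beta$ contains a partition $\nu$ of
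$|\Gamma|$ which admits $Y$. Since $\Gamma$ is even, $\nu'$ admits $Y$ as well.

Now $H_\Gamma$ is the intersection of $H$ with the stabilizer of $\Gamma$ in
$S_n$, and the restriction of $\chi^\mu \times \chi^{\nu'}$ to $H_\Gamma$
contains the trivial character. By Mackey's formula, some constituent
$\chi^\kappa$ of $(\chi^\mu \times \chi^{\nu'})^{S_n}$ contains $1_H$ on
restriction. By Step~1 we have $\kappa \subseteq \lambda$, and we are done.
\end{proof}

The scale $\sqrt n$ in the hypothesis cannot be enlarged. For the natural
subgroup $H = A_m$ of $A_n$, with $m = \lceil 2\sqrt n\, \rceil$ and $n$ large,
we have $g(H) = 0$, whereas $R(H) > 3n$ by \eqref{eq:Am}.

The invariant $g(H)$ can be bounded in terms of the order of $H$.

\begin{prop}\label{prop:order}
For $H \leq A_n$ we have $g(H) \leq \sqrt{2n\log(2|H|)}$.
\end{prop}

\begin{proof}
Suppose that $g := g(H) > 0$, and let $pn$ be the midpoint of a gap of length
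$g$. Passing to complements, we may assume that $p \leq 1/2$. Form a random set
$\Gamma$ by choosing each point independently with probability $p$. The sum
$Z := \sum_{\sigma \in H_\Gamma}\sgn(\sigma|_\Gamma)$ equals $|H_\Gamma|$ if
$\Gamma$ is even, and it vanishes otherwise. Its expectation is
\[
  \sum_{\sigma \in H}\ \prod_{c}\big((1-p)^{|c|}-(-p)^{|c|}\big),
\]
where $c$ runs through the cycles of $\sigma$. All terms are nonnegative, and
the identity contributes $1$. Thus $\Gamma$ is even with probability at least
$1/|H|$. The size of an even set differs from $pn$ by more than $g/2$, so
Hoeffding's inequality gives $1/|H| \leq 2e^{-g^2/(2n)}$.
\end{proof}

\begin{cor}
For solvable $H \leq A_n$ we have $R(H) = n+g(H)+o(n)$. If, in addition,
$|H| = e^{o(n)}$ then $R(H) = n+o(n)$. Moreover, every group of order $n$ is
isomorphic to a rich subgroup of a symmetric group of degree $n+o(n)$.
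\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:even} with Proposition~\ref{prop:order}. For the last
assertion, note that a group of order $n$ embeds into $A_{n+2}$ and that its
alternating sections have degree $O(\log n)$.
\end{proof}

The degree obtained in \cite{BHKS} for the last assertion is $n^2+2n+2$.


\section{Rich subgroups of small index}\label{sect:index}

Since $S_n$ has $e^{o(n)}$ irreducible characters, the Cauchy--Schwarz
inequality gives $\sqrt{n!} \leq T(S_n) \leq e^{o(n)}\sqrt{n!}$. A rich subgroup
thus has order at most $\sqrt{n!}$, while the largest rich Young subgroups of
$A_n$ found in \cite{BHKS} have order $(n!)^{1/4+o(1)}$. We show that the
exponent $1/2$ is correct, and that an exponential factor is nevertheless lost.

\begin{thm}\label{thm:index}
Let $I(n)$ be the least index of a rich subgroup of $S_n$. Then
\[
  (e/2)^{n/2-o(n)} \leq I(n)/T(S_n) \leq e^{n+o(n)}.
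\]
\end{thm}

\begin{proof}
For the upper bound, put $u_1 := n$, $m_i := \lceil \sqrt{u_i}\, \rceil$ and
$u_{i+1} := u_i-m_i$, until $u_{t+1} = 0$. Each step decreases $\sqrt{u_i}$ by
at least $1/2$, so that $t \leq 2\sqrt n$. A partition of $u_i$ has a row or a
column of length at least $m_i$. Hence a horizontal or a vertical strip of
$m_i$ boxes can be removed from it. By Pieri's rule and induction,
$A_{m_1} \times \cdots \times A_{m_t}$ is rich in $S_n$. Its order is at least
\[
  2^{-t}e^{-n}\prod_i m_i^{m_i} \geq 2^{-t}e^{-n}\prod_i \sqrt{u_i!/u_{i+1}!}
  = 2^{-t}e^{-n}\sqrt{n!}.
\]

For the lower bound, let $H$ be rich in $S_n$, where $n$ is large, and put
$\gamma := \frac12\log(2n)-1$. We have to show that
$\log|H| \leq \gamma n+o(n)$. By \eqref{eq:Am} we have $m(H) \leq \sqrt n+1$.
Thus $H$ has width at most $\sqrt{2n}+1$, by Proposition~\ref{prop:width}. Let
$r$ be the number of cells of size $2$, which we call pairs, and let $\Omega_0$
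be the set of the other $n-2r$ points.

A cell $B$ of size $b \geq 3$ has at most $n$ images. Hence it contributes a
factor at most $n|H_B^B|$ to the order of the group induced on $\Omega_0$. If
$b \leq n^{1/10}$ then the logarithm of this factor is at most
$(\frac13+\frac1{10})\,b\log n \leq \gamma b$. For larger $b$ it is at most
$(\gamma+o(1))b$, by Stirling's formula and Lemma~\ref{lem:primitive}. It
therefore suffices to prove that the pointwise stabilizer $F$ of $\Omega_0$ in
$H$ satisfies $\log|F| \leq 2r\gamma+o(n)$.

Let $Q$ be the group induced by $F$ on the set of pairs, and let $D$ be the
kernel of this action, so that $D \leq (S_2)^r$. Suppose first that
$m(Q) \leq n/e$. Then $Q$ has width at most $n/e$. Counting by cells as before,
now with $\frac12+\frac1{10}$ in place of $\frac13+\frac1{10}$, we obtain
$\log|Q| \leq r(\log n-2)+o(n)$. Since $|D| \leq 2^r$, the assertion follows.

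Suppose now that $Q \geq A(X)$, where $X$ is a set of $b := m(Q) > n/e$ pairs.
Since $b > r/2$ and $b$ is maximal, $X$ is $Q$-invariant. The projection of $D$
to $(S_2)^X$ is a submodule of the permutation module of $A(X)$ over the field
with two elements. Thus it has order at most $2$, or it contains all vectors of
even weight. In the first case,
\[
  |F| \leq 2 \cdot b! \cdot 2^{r-b}(r-b)!.
\]
As $b \leq n/2$ and $r-b \leq n/e$, Stirling's formula again gives
$\log|F| \leq 2r\gamma+o(n)$.

It remains to exclude the second case. The preimage of $A(X)$ in $F$ induces an
abelian group on the points outside the pairs in $X$. Its derived subgroup $E$
therefore moves only the $2b$ points in these pairs. It maps onto $A(X)$ and
contains the vectors of even weight. Hence $E$ consists of all even
permutations in $S_2 \wr A(X)$.

Let $\Gamma$ be a subset of these $2b$ points with $2 \leq |\Gamma| \leq b-2$.
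At least two pairs in $X$ are disjoint from $\Gamma$. If $\Gamma$ contains a
pair, we flip this pair and a pair disjoint from $\Gamma$. Otherwise $\Gamma$
meets two pairs in one point each. Then we interchange these two pairs by an
involution preserving $\Gamma$, and we interchange two pairs disjoint from
$\Gamma$ by another involution. In both cases we obtain an element of $E$ which
induces a transposition on $\Gamma$.

By Lemma~\ref{lem:gap}, $H$ has an even set of size $b-2$. We have just seen
that it contains at most one of the $2b$ points. Thus $b-2 \leq n-2b+1$, and
$b \leq n/3+1$. This contradicts $b > n/e$.
\end{proof}

\begin{rem}
Two questions are left open. If $H \leq A_n$ has alternating sections of degree
comparable to $\sqrt n$ or larger, and $m(H)^2 < 2n$, then our results determine
$R(H)$ only up to a factor $2+o(1)$. Also, we do not know whether
$(I(n)/T(S_n))^{1/n}$ converges.
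\end{rem}

\end{document}
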